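\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\ep}{\epsilon}
\newcommand{\OS}{\langle{\cal O}_S\rangle}
\newcommand{\OP}{\langle{\cal O}_P\rangle}
\begin{document}

\title{Next-to-Leading Threshold Logarithms in Color Octet $J/\psi$
Production at High $p_T$ in pp Collisions at RHIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive $d\sigma/dp_T$ for high $p_T$ $J/\psi$ production by gluon
fragmentation in non-relativistic QCD, with the threshold logarithms of
the fragmentation function resummed to next-to-leading logarithmic
accuracy. Direct production and $\chi_{cJ}$ decays are both covered.
The P-wave channels have so far been resummed only at double logarithmic
level, with an exponent 4/3 times that of the $^3S_1$ octet channel.
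We find that the two exponents are equal. The P-wave channels in effect
evolve the $^3S_1$ octet matrix element down to the scale
$2me^{-\gamma_E}/N$, where $N$ is the slope of the gluon spectrum.
We trace the factor 4/3 to a term missing from the published order
$\alpha_s^3$ P-wave fragmentation functions, and compute this term for
all $z$. It changes the P-wave octet coefficient by 7\% to 29\% for
$N=7$ to 11, slopes relevant at RHIC. Our formulas reproduce the known
two-loop endpoint logarithms of the S-wave channel and, once the missing
term is accounted for, those of the $^3P_0$ channel. Since the Sudakov
factor is common to both channels, it cannot turn a negative cross
section positive. We also sum a class of Coulomb corrections that is
enhanced at threshold.
\end{abstract}
\maketitle

The theory of heavy quarkonium production at large transverse momentum
has developed considerably since RHIC began to take data. The two
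mechanisms usually compared are the color singlet model \cite{sing} and
the color octet mechanism of non-relativistic QCD (NRQCD) \cite{bbl,oct}.
Nayak, Liu and Cooper \cite{nlc} evaluated both at lowest order for pp
collisions at $\sqrt s=200$ and 500 GeV, and found that the octet
channels dominate the high $p_T$ $J/\psi$ yield. These cross sections
have since been computed at next-to-leading order (NLO) \cite{nlo} and
combined with gluon fragmentation \cite{lp}. An accurate octet cross
section matters at RHIC because the pp yield is the baseline for
$J/\psi$ suppression in nuclear collisions.

In the singlet model the $Q\bar Q$ pair is created with the quantum
numbers of the observed state. In NRQCD it may also be created in other
states. A fast gluon converts most easily into a $^3S_1^{(8)}$ pair, which
can then become a $^3P_J^{(8)}$ or $^3P_J^{(1)}$ pair by electric dipole
emission of a soft gluon. These three channels have fragmentation
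functions that are singular at momentum fraction $z=1$. The $^3S_1^{(8)}$
function is known at NLO \cite{bl,mqz}, and at next-to-next-to-leading
order (NNLO) for $z<1$ \cite{fjs}. The P-wave functions were computed at
NLO by Zhang, Meng, Ma and Chao \cite{zmmc}.

A steep spectrum selects $z$ close to one, where these series contain
large logarithms. Chen, Jin, Ma and Meng \cite{cjmm} resummed them for the
$^3S_1^{(8)}$ channel in the soft gluon factorization approach. Chung, Kim
and Lee \cite{ckl1,ckl2} defined soft functions for all three channels and
resummed the double logarithms. They obtained a P-wave exponent 4/3 times
the S-wave one, in agreement with \cite{zmmc}, and left the single
logarithms open. Their formalism underlies a recent fit \cite{cgm} and has
been extended to the $^1S_0$ channels \cite{chung26}.

In this paper we resum all three channels to next-to-leading logarithmic
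(NLL) accuracy, including the one-loop constants. We find that the factor
4/3 must be replaced by one, and that the P-wave coefficients of
\cite{zmmc} need a correction, which we compute. We assume NRQCD
factorization, which has been verified through two loops \cite{nqs,zmmc},
and we use the expansion by regions \cite{bs}. As in \cite{bl,mqz,zmmc},
closed heavy quark loops are left out.

At leading power in $m^2/p_T^2$, where $m$ is the heavy quark mass, the
gluon fragmentation contribution to the production of a state $H$ is
\be
\frac{d\sigma^H}{dp_Tdy}=\int\frac{dz}{z}\,
\frac{d\sigma^g}{dk_Tdy}\Big|_{k_T=p_T/z}D_{g\to H}(z).
\label{conv}
\ee
We take $D_{g\to H}$ at the scale $M=2m$, so that the evolution between
$M$ and $p_T$ is part of $d\sigma^g$. If $d\sigma^g/dk_Tdy\propto
k_T^{-N}$, eq.~(\ref{conv}) is the gluon cross section at $k_T=p_T$ times
the moment $D_{g\to H}(N)=\int_0^1dz\,z^{N-1}D_{g\to H}(z)$. A general
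spectrum is a Mellin superposition of such powers. The invariant $\pi^0$
cross section at 200 GeV falls roughly as $p_T^{-8}$ \cite{phenix}, which
indicates $N\approx7$ at central rapidity. The slope grows with
$p_T/\sqrt s$ and with rapidity. For large $N$,
\be
D_{g\to H}(N)=d_S(N)\OS+d_P(N)\frac{\OP}{m^2}+O(1/N).
\label{nrqcd}
\ee
Here $\OS=\langle{\cal O}_8^H(^3S_1)\rangle$. For $J/\psi$ and $\psi'$ we
have $\OP=\sum_J\langle{\cal O}_8^H(^3P_J)\rangle
=9\langle{\cal O}_8^H(^3P_0)\rangle$, and for $\chi_{cJ}$ we have
$\OP=\langle{\cal O}_1^H(^3P_J)\rangle$, normalized as in \cite{bbl}.
The $^3S_1^{(1)}$ and $^1S_0^{(8)}$ channels and quark fragmentation
belong to the $O(1/N)$ remainder \cite{ckl2}.

We work in $d=4-2\ep$ dimensions and write
\be
a=\frac{\alpha_s}{\pi},\qquad L=\ln(Ne^{\gamma_E}),\qquad
\mu_s=Me^{-L},\qquad d_0=\frac{\pi\alpha_s}{8(d-1)m^3}.
\ee
The coupling obeys $da/d\ln\mu=-b_0a^2-b_1a^3$, with
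$b_0=(11N_c-2n_f)/6$ and, for $N_c=3$, $b_1=(153-19n_f)/12$. The matrix
elements mix under a change of the NRQCD scale $\mu_\Lambda$:
\be
\frac{d\OS}{d\ln\mu_\Lambda}=\gamma(a)\frac{\OP}{m^2},\qquad
\gamma(a)=\gamma_0a(1+\gamma_1a+\dots).
\label{mix}
\ee
The coefficients are
\bea
\gamma_0=\frac{2(N_c^2-4)}{3N_c},&\quad&
\gamma_1=\frac{(47-3\pi^2)N_c-5n_f}{18}\qquad(^3P_J^{(8)}),\nonumber\\
\gamma_0=\frac{4C_F}{3N_c},&\quad&
\gamma_1=\frac{(47-12\pi^2)N_c-5n_f}{18}\qquad(^3P_J^{(1)}).
\label{gam}
\eea
We read $\gamma_1$ from the poles in eqs.~(3.9) and (3.10) of \cite{zmmc},
fixing the overall sign of those expressions by their double pole, which
eq.~(\ref{mix}) determines.

We first separate the scales $M$ and $M/N$. For $1-z\sim1/N$ every
emitted parton has $k^+=n\cdot k\sim M/N$ or less in the rest frame of the
pair, where $n$ is the direction of the light-like Wilson line $\Phi_n$ in
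the fragmentation function. Radiation collinear to $n$ couples to this line
at leading power and gives scaleless integrals. Loop momenta of order $m$
turn the gluon operator into a series of local NRQCD operators. The leading
one is $\Phi_n^{ab}\psi^\dagger\sigma_\perp T^b\chi$. Additional gluon
fields cost powers of $k/m\sim1/N$. A spin triplet term linear in the
relative momentum $q$ has the wrong charge conjugation parity and is
absent.

A single hard coefficient therefore serves both channels. The P-wave pair
arises only from the soft Wilson lines of the $Q$ and $\bar Q$, whose
velocities differ by $2q/m$, when they are expanded to first order in $q$.
The bare fragmentation functions into free pairs are
\be
D_S=d_0H_bS_b(N),\qquad D_P=d_0H_bP_b(N).
\label{fact}
\ee
The hard factor $H_b$ is independent of $N$. Up to normalization, $S_b$ and
$P_b$ are the Laplace transforms, with weight $e^{-Nk^+_{\rm tot}/M}$, of
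the Wilson line soft functions of \cite{ckl1,ckl2}. The same separation is
familiar from heavy quark fragmentation \cite{neu}. There is one further
region, that of potential exchange between $Q$ and $\bar Q$. We treat it
below and show that it first contributes at relative order $\alpha_s^2$.

The relation between the two channels follows from eq.~(\ref{fact}).
Collinear renormalization multiplies $D_S$ and $D_P$ by the same factor in
moment space. After this step the NRQCD matching conditions are
\be
D_S=d_S(N,\ep),\qquad
D_P=d_P(N,\ep)+d_S(N,\ep)\,Z(\mu_\Lambda),\qquad
Z=-\frac{\gamma_0a}{2\ep}+\dots
\label{match}
\ee
Here $Z$ is the $\overline{\rm MS}$ matrix element of ${\cal O}_S$ in a
free P-wave state. It consists of poles only and satisfies
$dZ/d\ln\mu_\Lambda=\gamma$. On dividing, the hard factor and the collinear
counterterm cancel:
\be
R\equiv\frac{d_P}{d_S}=\frac{P_b(N)}{S_b(N)}-Z(\mu_\Lambda).
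\label{ratio}
\ee
The Wilson lines contain no scale, so $P_b/S_b$ is a power series in the
bare coupling times $(N/M)^{2\ep}$. It is thus a function of $a(\mu_s)$ and
$\ep$ alone. For $\mu_\Lambda=\mu_s$ the same holds for $R$, which is finite
and then contains no logarithm of $N$. For any other $\mu_\Lambda$ we add
$Z(\mu_s)-Z(\mu_\Lambda)$ and obtain
\be
R=\int_{\mu_\Lambda}^{\mu_s}\frac{d\mu}{\mu}\,\gamma(a(\mu))
+\gamma_0\left[r\,a(\mu_s)+O(a^2(\mu_s))\right],
\label{R}
\ee
where $r$ is a constant. This has at most one logarithm per power of
$\alpha_s$. The double logarithms of $d_P$ are therefore exactly those of
$d_S$. Independence of $\mu_\Lambda$ points the same way: it requires
$\partial d_P/\partial\ln\mu_\Lambda=-\gamma\,d_S$, which fails if the two
coefficients are multiplied by different Sudakov factors.

To find $r$ and $d_S$ we need the soft functions at one loop. For a gluon
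of energy $\omega$ we put $k^\pm=\omega\mp k_z$ and $k^-=uk^+$, so that
\be
g^2\!\int\!\frac{d^{d-1}k}{(2\pi)^{d-1}2\omega}
=\frac a4\,\frac{e^{\gamma_E\ep}\mu^{2\ep}}{\Gamma(1-\ep)}
\int_0^\infty\! dk^+(k^+)^{1-2\ep}\int_0^\infty\! du\,u^{-\ep}.
\label{meas}
\ee
The S-wave integrand is $N_c[2/(k^+\omega)-1/\omega^2]=N_cu/\omega^2$. The
dipole integrand is $\frac32\gamma_0[1-(\hat q\cdot\hat k)^2]/\omega^2$,
where $\hat q$ is the orbital polarization. With the weight
$u^{-\ep}/(1+u)^2$ the mean of $\sin^2\theta_k=4u/(1+u)^2$ is
$\frac23(1-\ep^2)$. The dipole bracket therefore averages to
$\frac23(1-\ep/2)$ for transverse $\hat q$ and to $\frac23(1-\ep^2)$ for
longitudinal $\hat q$. Hence
\be
S_b=1-aN_c\frac{(1-\ep)G}{2\ep^2},\qquad
P_b=-\gamma_0a\frac{[1-2r\ep+O(\ep^2)]G}{2\ep},
\label{soft}
\ee
with $G=e^{\gamma_E\ep}\Gamma(1+\ep)\Gamma(1-2\ep)(\mu N/M)^{2\ep}$.
The constant $r$ is one quarter of the probability that $\hat q$ is
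transverse, given that the spin of the pair is transverse:
\be
r=\frac16\ \ \mbox{for the sum over }J,\qquad
r=\frac14,\ \frac18,\ \frac7{40}\ \ \mbox{for }J=0,1,2.
\label{r}
\ee
These values agree with the known lowest order coefficients \cite{bc,ckl2}.

The renormalized S-wave soft function is
$S=1+aN_c(-\ell^2+\ell-5\pi^2/24)$, with $\ell=\ln(\mu/\mu_s)$. At large
$N$ the DGLAP equation reads $d\ln d_S/d\ln\mu=-2AL+b_0a+\dots$, where
\be
A=N_ca(1+Ka),\qquad
K=N_c\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)-\frac{5n_f}{18}.
\ee
The hard factor does not depend on $N$, and $S$ depends on it only through
$\ell$. It follows that $d\ln S/d\ln\mu=-2A\ell+N_ca+O(a^2)$, the known
equation for this configuration of Wilson lines \cite{km,cjmm}. Integrating
from $\mu_s$ to $M$ gives $d_S=d_0\Sigma$, with
\bea
\Sigma(N)&=&\Big[1+\Big(c+\frac{5\pi^2}{24}N_c\Big)a\Big]
\Big[1-\frac{5\pi^2}{24}N_c\,a(\mu_s)\Big]e^{E},\nonumber\\
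E&=&-\frac{2N_c}{b_0^2a}\left[\lambda+(1-\lambda)\ln(1-\lambda)\right]
+\frac{2N_cK}{b_0^2}\left[\lambda+\ln(1-\lambda)\right]\nonumber\\
&&-\frac{2N_cb_1}{b_0^3}\Big[\lambda+\ln(1-\lambda)
+\frac12\ln^2(1-\lambda)\Big]-\frac{N_c}{b_0}\ln(1-\lambda).
\label{Sigma}
\eea
Here $a=a(M)$ and $\lambda=b_0aL$. At one loop
$\Sigma=1+a(-N_cL^2+N_cL+c)$. The constant is fixed by the NLO result
\cite{mqz}, which we rederive below:
\be
c=\frac53b_0+\frac2{N_c}+N_c\Big(\frac83\ln2-\frac{\pi^2}3\Big).
\label{c}
\ee

Combining eqs.~(\ref{nrqcd}), (\ref{mix}), (\ref{R}) and (\ref{Sigma}), we
arrive at our main result:
\bea
\frac{d\sigma^H}{dp_Tdy}&=&\frac{d\sigma^g}{dp_Tdy}\,
\frac{\pi\alpha_s(M)}{24m^3}\,\Sigma(N)\,{\cal M}^H(N),\nonumber\\
{\cal M}^H(N)&=&\OS_{\mu_\Lambda=\mu_s}
+r\gamma_0\,a(\mu_s)\frac{\OP}{m^2}.
\label{main}
\eea
The matrix element is evolved to $\mu_s$ with eqs.~(\ref{mix}) and
(\ref{gam}). Eq.~(\ref{main}) fixes the three leading powers of $L$ at each
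order in $\alpha_s$ in each channel, among the terms that carry no power of
$N$. The prompt $J/\psi$ yield is the sum over
$H=J/\psi,\ \psi',\ \chi_{cJ}$ with weights
${\rm Br}(H\to J/\psi X)(M_{J/\psi}/M_H)^{N-1}$, if recoil in the decay is
neglected.

We now compare with the fixed order calculations. Let
${\cal D}_j=[\ln^j(1-z)/(1-z)]_+$. For large $N$ the moments of
${\cal D}_0,\dots,{\cal D}_3$ are $-L$, $(L^2+\zeta_2)/2$,
$-(L^3+3\zeta_2L+2\zeta_3)/3$ and $(L^4+6\zeta_2L^2+\dots)/4$. Evolving
eq.~(\ref{Sigma}) to the scale $\mu=Me^t$, with the coupling also taken at
$\mu$, gives
\bea
\ln\frac{d_S}{d_0}&=&a\left[-N_cL^2+N_c(1-2t)L+c+2b_0t\right]\nonumber\\
&&-a^2N_c\Big[\frac{b_0}3L^3+\Big(K-\frac{b_0}2+b_0t\Big)L^2+O(L)\Big].
\eea
For $\mu=m$ and $N_c=3$ the coefficient of $a^2$ in $d_S/d_0$ is then
\bea
&&18{\cal D}_3+\Big(\frac{87}2+54\ln2-n_f\Big){\cal D}_2\nonumber\\
&&+\Big[36\ln^22+87\ln2-67-\frac{3\pi^2}2+(4-6\ln2)n_f\Big]{\cal D}_1+\dots
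\eea
This agrees term by term with eq.~(11) of Feng, Jia and Sang \cite{fjs},
who reconstructed these coefficients from a numerical NNLO calculation.

For the P wave we set all scales equal to $M$. Eq.~(\ref{R}) becomes
\be
\frac{R}{\gamma_0a}=r-L+a\Big[-\frac{b_0}2L^2+(b_0r-\gamma_1)L+O(1)\Big]
-a^2\Big[\frac{b_0^2}3L^3+O(L^2)\Big]+\dots
\label{Rexp}
\ee
We multiply by $\Sigma$ and write the singular part of the order
$\alpha_s^3$ term of $d_P$ as
$d_0\gamma_0a^2[\sum_jq_j{\cal D}_j+q_\delta\delta(1-z)]$. The result is
\be
q_2=-3N_c,\quad q_1=-2(1+r)N_c-b_0,\quad
q_0=c+\gamma_1-r(N_c+b_0)+\frac{\pi^2}2N_c.
\label{q}
\ee
For $^3P_0^{(1)}$, eq.~(3.12) of \cite{zmmc} gives in this normalization
\bea
q_2'&=&-4N_c,\qquad q_1'=-\frac{16}3N_c+\frac{n_f}3,\nonumber\\
q_0'&=&N_c\Big(\frac{119}{24}-\frac{\pi^2}2+\frac83\ln2\Big)
+\frac2{N_c}-\frac34n_f,\nonumber\\
q_\delta'&=&N_c\Big(\frac74\zeta_3+\frac{11\pi^2}{72}-\frac{1141}{432}
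-\frac43\ln^22-\frac{43}{18}\ln2\Big)\nonumber\\
&&+\frac{1-4\ln2}{2N_c}+n_f\Big(\frac{95}{216}-\frac{\pi^2}9\Big).
\label{qz}
\eea
Putting $r=1/4$ in eq.~(\ref{q}) we find
\be
q_0=q_0',\qquad q_1=q_1'+N_c,\qquad q_2=q_2'+N_c.
\label{diff}
\ee
The ratio $q_2'/q_2$ is the factor 4/3.

The difference comes from the matching step. In eq.~(\ref{match}) the
coefficient $d_S(N,\ep)$ multiplies a pole, so its $O(\ep)$ part
contributes. This is well known at lowest order \cite{bc}. Physically, the
pole is due to arbitrarily soft gluons, whose emission multiplies the full
$d$-dimensional probability for producing the S-wave pair. The one-loop
$d_S$ used in \cite{zmmc}, their eq.~(3.7), keeps $\ep$ only in its overall
prefactor. The omission is not a choice of scheme. With the lowest order
coefficient held fixed, a redefinition of the matrix elements can add only
multiples of $\delta(1-z)$ and of that coefficient, and neither contains
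${\cal D}_2$. To restore the missing term we compute $d_S$ at one loop
exactly in $\ep$. The diagrams are those of \cite{bl}.

For the virtual part we use Feynman gauge and set $m=1$. The quark and the
antiquark each have momentum $p$, and $n\cdot p=1$. The fragmenting gluon
has polarization $e$, with $e\cdot p=e\cdot n=0$. The operator can produce
two gluons of momenta $p\pm l$ either through the three-gluon vertex or
directly. The two vertices combine into $W+M^2U$, where, with $x=n\cdot l$,
\bea
W^{\alpha\beta}&=&2g^{\alpha\beta}e\cdot l+(3p-l)^\alpha e^\beta
-e^\alpha(3p+l)^\beta,\nonumber\\
U^{\alpha\beta}&=&-\frac{n^\alpha e^\beta}{1+x}+\frac{e^\alpha n^\beta}{1-x}
-\frac{n^\alpha n^\beta\,e\cdot l}{1-x^2}.
\eea
Their relative sign is fixed by the Ward identity. The denominators
$E_\pm=(l\pm p)^2$ and $E_0=l^2-1$ satisfy $E_++E_--2E_0=4$, so partial
fractions leave at most two of them. With
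$\int_l=e^{\gamma_E\ep}\mu^{2\ep}\int d^dl/(i\pi^{d/2})$ and
$T=e^{\gamma_E\ep}\Gamma(\ep)(\mu^2/m^2)^\ep$, the basic integrals are
\bea
&&\int_l\frac1{E_0}=\frac T{1-\ep},\qquad
\int_l\frac1{E_\pm E_0}=\frac T{1-2\ep},\nonumber\\
&&\int_l\frac1{E_+E_-}=B=e^{\gamma_E\ep}
\frac{\Gamma(\ep)\Gamma^2(1-\ep)}{\Gamma(2-2\ep)}
\Big(\frac{\mu^2}{-M^2-i0}\Big)^\ep.
\eea
Since $n^2=0$, a function of $x$ in the integrand is evaluated at the value
of $l$ given by the Feynman parameter shift. We attach $W$ and $U$ to the
quark line, and also close $U$ on a three-gluon vertex. Between spin triplet
spinors these three graphs give, relative to the tree amplitude and in units
of $(N_c/2)\alpha_s/4\pi$,
\bea
V_1&=&\int_l\frac{6+2l^2+2\frac{d-2}{d-1}[l^2-(p\cdot l)^2]}{E_+E_-E_0}
=\frac{4T}{1-2\ep}+\frac{T-2(2-\ep)B}{3-2\ep},\nonumber\\
V_2&=&-8\int_l\frac{1-x}{(1+x)E_+E_-E_0}
=2T\Big[\frac1\ep+\frac2{1-2\ep}-Y\Big]-\frac{4(1-\ep)}{\ep}B,\nonumber\\
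V_3&=&-2\int_l\frac{3-x}{(1+x)E_+E_-}=\Big(\frac4\ep-6\Big)B,
\eea
where $Y=2\int_0^1ds\,s^{-2\ep}/(2-s)$. The gluon self-energy, the abelian
vertex and the quark wave function renormalization are standard. In units of
$\alpha_s/4\pi$ they add
\be
\frac{N_c(5-3\ep)-2n_f(1-\ep)}{3-2\ep}B
-\frac{T}{2N_c}\,\frac{3+2\ep}{1+2\ep}-C_FT\,\frac{3-2\ep}{1-2\ep}.
\ee
The terms $N_cB$ cancel in the sum, and we obtain
\bea
H_b&=&1+\frac a2\,{\rm Re}\Big\{N_cT\Big[\frac1\ep+\frac{5+2\ep}{2(1-2\ep)}
+\frac1{2(3-2\ep)}-Y\Big]\nonumber\\
&&+\frac{4\ep T}{N_c(1-4\ep^2)}-2n_f\frac{1-\ep}{3-2\ep}B\Big\}.
\label{H}
\eea
To expand this we use $Y=2\sum_{j\ge0}(2\ep)^j{\rm Li}_{j+1}(1/2)$, which
gives $4^\ep(1-\ep Y)=1-2\zeta_2\ep^2-7\zeta_3\ep^3+O(\ep^4)$.

For the real part let the pair have momentum $P$ and polarization $\xi$,
and let the emitted gluon have momentum $k$ and polarization $\eta$, with
$n\cdot\eta=0$. Define $\bar e=e-n\,(e\cdot k)/[n\cdot(P+k)]$. Emission
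from the quark line and from the three-gluon vertex have the same numerator,
and the pole in $(P+k)^2$ cancels between them. Including the direct vertex,
the amplitude is proportional to
\be
\frac{(P\cdot\eta)(\bar e\cdot\xi)+(k\cdot\bar e)(\eta\cdot\xi)
-(\eta\cdot\bar e)(k\cdot\xi)}{P\cdot k}
+\frac{(n\cdot\xi)(\bar e\cdot\eta)}{n\cdot P}.
\ee
Its square, summed over $\xi$ and $\eta$ and averaged over $e$, is
$4[u(1-z+z^2)^2/(1-z)^2+1]/[M(1+u)]^2$. We integrate with eq.~(\ref{meas}),
using $k^+=M(1-z)/z$ and the factor $z^{d-2}$ from the definition of the
fragmentation function. At $\mu=M$ the result is
\be
\frac{d_S^{\rm real}}{d_0}=aN_c\,\hat\Gamma\,(1-z)^{-2\ep}
\left[\Big(\frac1\ep-1\Big)\frac{(1-z+z^2)^2}{z(1-z)}+\frac{1-z}z\right],
\label{real}
\ee
with $\hat\Gamma=e^{\gamma_E\ep}\Gamma(1+\ep)$.

We subtract the coupling and collinear poles from eqs.~(\ref{H}) and
(\ref{real}) with the factor $\hat\Gamma$ attached, which is the convention
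of \cite{zmmc}. The order $\ep^0$ term reproduces the NLO coefficient of
\cite{mqz}, and hence eq.~(\ref{c}). The next term is
$d_0a\hat\Gamma\,\ep\,\Delta(z)$, with
\bea
\Delta(z)&=&\Delta_\delta\,\delta(1-z)
+2N_c\frac{(1-z+z^2)^2}{z}({\cal D}_2+{\cal D}_1)
-2N_c\frac{1-z}z\ln(1-z),\nonumber\\
\Delta_\delta&=&N_c\Big(\frac{163}{27}-\frac72\zeta_3+\frac{55}9\ln2
+\frac83\ln^22\Big)+\frac{4\ln2}{N_c}
+n_f\Big(\frac{2\pi^2}9-\frac{28}{27}\Big).
\label{Delta}
\eea
By eq.~(\ref{match}) the order $\alpha_s^3$ coefficients $d_P'$ of
\cite{zmmc} must be replaced by
\be
d_P(z)=d_P'(z)+\frac12\,d_0\gamma_0a^2\,\Delta(z),
\label{corr}
\ee
for both colors and every $J$. Their full QCD calculation is unaffected.

Near $z=1$, $\Delta/2$ contains $N_c({\cal D}_2+{\cal D}_1)$ and no
${\cal D}_0$. This is exactly the difference found in eq.~(\ref{diff}), so
the corrected two-loop result agrees with our resummation in all three
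coefficients. The $\delta(1-z)$ term gives a further test. For
$^3P_0^{(1)}$,
\be
q_\delta=q_\delta'+\frac{\Delta_\delta}2
=N_c\Big(\frac{163}{432}+\frac{11\pi^2}{72}+\frac23\ln2\Big)
+\frac1{2N_c}-\frac{17}{216}n_f.
\ee
The $\zeta_3$ and $\ln^22$ terms have canceled. The remaining $\ln2$ and
$1/N_c$ terms are $r$ times those of $c$, as expected if they come from the
common hard factor.

The factor 4/3 was also supported in \cite{ckl1} by a double pole of the
two-loop P-wave soft function, taken from planar graphs. Eqs.~(14) and (18)
of that paper give $-aN_c/(2\ep^2)$ times the lowest order at $z<1$. However,
the hard factor (\ref{H}) and the collinear counterterm each contribute
$+aN_c/(2\ep^2)$. A finite fragmentation function therefore requires twice
the quoted pole, and this is the value implied by eqs.~(\ref{ratio}) and
(\ref{soft}).

At the next order eq.~(\ref{main}) gives a prediction. The order $\alpha_s^4$
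term of $d_P$ contains $d_0\gamma_0a^3$ times
\bea
&&-\frac{N_c^2}2L^5+\Big[\Big(1+\frac r2\Big)N_c^2+\frac56N_cb_0\Big]L^4
\nonumber\\
&&+\Big[N_c(c+K+\gamma_1)-\Big(\frac12+r\Big)N_c^2
-\Big(1+\frac{4r}3\Big)N_cb_0-\frac{b_0^2}3\Big]L^3.
\eea
The exponent of \cite{ckl1,ckl2} would give $-8N_c^2L^5/9$ for the first term.

It remains to examine the potential region. Before it emits the dipole gluon
the pair lies an energy $\omega$ above threshold, with relative momentum
$\sqrt{m\omega}$. Coulomb exchange at this momentum belongs to $d_P$ but is
not contained in the Wilson lines. Each exchange gives a factor
$\alpha_s\sqrt{m/\omega}\sim\alpha_s\sqrt N$. We sum these terms with the
dipole interaction of potential NRQCD \cite{pnr}, as has been done for
radiative positronium decay and for $B$ decays to charmonium \cite{coul}.

Write the potential at separation $\rho$ as $\beta/(m\rho)$, with
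$\beta_8=m\alpha_s/(2N_c)$ for the octet and $\beta_1=-mC_F\alpha_s$ for the
singlet. Let $\beta_f$ refer to the final pair and put
$\kappa=-i\sqrt{m\omega}$. The octet Green function from the origin is
$m\,g(\rho)/(4\pi\rho)$, and the P-wave function at zero energy is
$\rho^if(\rho)$. They satisfy $g''=(\kappa^2+\beta_8/\rho)g$ and
$f''+4f'/\rho=\beta_ff/\rho$, with $g(0)=f(0)=1$. The solutions are
\be
g=\kappa\rho\int_1^\infty ds\,e^{-\kappa\rho s}
\Big(\frac{s-1}{s+1}\Big)^{\beta_8/2\kappa},\qquad
f=\sum_{j\ge0}\frac{6(\beta_f\rho)^j}{j!\,(j+3)!},
\ee
continued from real $\kappa$. The dipole amplitude is proportional to
$\int d\rho\,\rho^3fg$. We integrate term by term, put $x=1/s$ and divide by
the free value $6/\kappa^4$. The amplitude is then multiplied by
\be
F=\int_0^1dx\,x^3\Big(4+\frac{\beta_fx}{\kappa}\Big)e^{\beta_fx/\kappa}
\,w^{\beta_8/2\kappa},\qquad w=\frac{1-x}{1+x}.
\label{F}
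\ee
The first order term is imaginary. The same holds for its relativistic
corrections, since one-loop potential integrals are odd in $\kappa$. This
region therefore does not affect the NLO cross section. Using
$\int_0^14x^3\ln w\,dx=-\frac83$, $\int_0^15x^4\ln w\,dx=-\frac32-2\ln2$ and
$\int_0^14x^3\ln^2w\,dx=\frac43+\frac{32}3\ln2$, we find
\be
|F|^2=1+\frac{\alpha_s^2m}{16N_c^2\omega}
\Big[\frac{\beta_f}{\beta_8}\Big(8\ln2-\frac{14}3\Big)
+\frac{52}9-\frac{32}3\ln2\Big]+O(\alpha_s^4).
\ee
The correction is $-0.005\,\alpha_s^2m/\omega$ for $^3P_J^{(8)}$ and
$-0.06\,\alpha_s^2m/\omega$ for $^3P_J^{(1)}$. It is small because
$\beta_8/\kappa$ vanishes at large $N_c$, where $F=e^{\beta_f/\kappa}$ is a
pure phase. For $\alpha_s=0.4$ and $\omega=M/10$ it changes the emission rate
by 0.4\% and 5\%. We leave it out of eq.~(\ref{main}), although at fixed
order it would dominate for very large $N$. The potential region also gives
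the matrix elements diagonal anomalous dimensions of order $\alpha_s^2$.
These change $R$ at order $\alpha_s^3L^2$, beyond the accuracy we claim.

We turn to the consequences for RHIC. In Table~\ref{tab} we show the effect
of eq.~(\ref{corr}) on the complete NLO moments, with no expansion in $1/N$.
We start from Table 2 of \cite{zmmc}, whose entries shift by
$\frac23\alpha_s^2a\,\Delta(N)$. The moments $\Delta(N)$ are finite harmonic
sums. The correction happens to be negligible at $N=5$. It increases the
magnitude of the octet coefficient by 7\% at $N=7$ and by 29\% at $N=11$, and
at $N=9$ it reverses the sign of the singlet coefficients. These numbers use
the bottom quark parameters of \cite{zmmc}. The shift in the ratio is
proportional to $\alpha_s$, which is larger for charm.

\begin{table}
\caption{Ratio (LO+NLO)/LO of the moments of the P-wave coefficients after
the correction (\ref{corr}), for $n_f=4$, $\alpha_s=0.181$ and all scales
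equal to $2m$. The values of \cite{zmmc} are in parentheses.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $N=5$ & $N=7$ & $N=9$ & $N=11$\\ \hline
$\Delta(N)$ & $-0.14$ & $-10.25$ & $-19.52$ & $-28.11$\\
$^3P_J^{(8)}$ & 1.71 (1.71) & 1.50 (1.39) & 1.30 (1.12) & 1.14 (0.88)\\
$^3P_1^{(1)}$ & 0.43 (0.43) & 0.22 (0.11) & 0.04 ($-0.16$) & $-0.11$ ($-0.38$)\\
$^3P_2^{(1)}$ & 0.43 (0.43) & 0.22 (0.12) & 0.04 ($-0.14$) & $-0.11$ ($-0.36$)\\
\end{tabular}
\end{ruledtabular}
\end{table}

In eq.~(\ref{main}) the Sudakov factor is the same for $J/\psi$, $\psi'$ and
$\chi_{cJ}$. It cancels, together with the gluon cross section, in ratios of
their direct yields at a given slope. These ratios depend on the energy and
rapidity only through single logarithms of $N$. For two settings with slopes
$N_1$ and $N_2$, such as 200 and 500 GeV or central and forward rapidity,
one-loop evolution gives
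\be
{\cal M}^H(N_1)-{\cal M}^H(N_2)=-\frac{\gamma_0}{b_0}\frac{\OP}{m^2}
\ln\frac{\alpha_s(\mu_{s1})}{\alpha_s(\mu_{s2})},
\ee
which does not involve $\OS$.

The sign of eq.~(\ref{main}) is that of ${\cal M}^H$. With the factor 4/3 the
negative P-wave term was damped faster than the S-wave term, so the latter
always prevailed at large $N$. With equal exponents this does not happen. If
$\OP>0$, then at one loop ${\cal M}^H$ decreases with $N$ and changes sign at
\be
N_*=e^{r-\gamma_E}\frac M{\mu_*},\qquad
\alpha_s(\mu_*)=\alpha_s(\mu_\Lambda)
\exp\left[\frac{b_0m^2\OS_{\mu_\Lambda}}{\gamma_0\OP}\right].
\ee
This point always lies before the Landau pole. As an illustration we take the
central $J/\psi$ values of \cite{ckl1}, $\OS=1.40\times10^{-2}$ GeV$^3$ and
$\langle{\cal O}_8(^3P_0)\rangle=5.25\times10^{-2}$ GeV$^5$ at
$\mu_\Lambda=m$, with $m=1.5$ GeV, $n_f=3$ and $\alpha_s(m)=0.35$. The exponent
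is 0.27, so $\mu_*\approx0.9$ GeV and $N_*\approx2$. For these values the
leading large $N$ term is negative at RHIC slopes. Matrix elements used with
the double logarithmic formula should therefore be fitted again.

Our result has definite limits. It holds for $p_T\gg m$, so it does not apply
to the data point at $p_T\approx2.5$ GeV discussed in \cite{nlc}. We have not
folded it with parton distributions or fitted any data, and the $O(1/N)$ terms
must be added from fixed order. Moreover, for charmonium at $N=7$ the scale
$\mu_s$ is only about 0.24 GeV. Eq.~(\ref{main}) then determines the
perturbative series, but a numerical prediction also needs the corrections in
powers of $N\Lambda_{\rm QCD}/M$. These are described by shape functions
\cite{brw}, which have been proposed as a cure for negative cross sections
\cite{chung23,cmm}. The equality of the two exponents removes Sudakov
resummation as an alternative cure.

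In summary, we have resummed the threshold logarithms in gluon fragmentation
to high $p_T$ $J/\psi$ and $\chi_{cJ}$ at NLL accuracy, including the one-loop
constants. The S-wave and P-wave channels share one Sudakov factor, and their
sum is governed by the $^3S_1$ octet matrix element at the scale
$Me^{-\gamma_E}/N$. We have computed the term missing from the published NLO
P-wave fragmentation functions, which accounts exactly for the factor 4/3 in
the earlier double logarithmic resummation. The formulas agree with the NNLO
S-wave endpoint logarithms and with the corrected NLO $^3P_0$ ones. Coulomb
corrections begin at relative order $\alpha_s^2$ and have small coefficients.
Measurements of $J/\psi$, $\psi'$ and $\chi_{cJ}$ at the highest $p_T$ at 200
and 500 GeV cover different slopes, and can probe the predicted dependence of
the octet contribution on $N$.

\begin{thebibliography}{99}
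\bibitem{sing} E. L. Berger and D. Jones, Phys. Rev. D {\bf 23}, 1521 (1981);
R. Baier and R. R\"uckl, Z. Phys. C {\bf 19}, 251 (1983).
\bibitem{bbl} G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D {\bf 51},
1125 (1995).
\bibitem{oct} E. Braaten and S. Fleming, Phys. Rev. Lett. {\bf 74}, 3327 (1995);
P. Cho and A. K. Leibovich, Phys. Rev. D {\bf 53}, 150 and 6203 (1996).
\bibitem{nlc} G. C. Nayak, M. X. Liu and F. Cooper, hep-ph/0302095.
\bibitem{nlo} Y.-Q. Ma, K. Wang and K.-T. Chao, Phys. Rev. Lett. {\bf 106},
042002 (2011); M. Butenschoen and B. A. Kniehl, Phys. Rev. Lett. {\bf 106},
022003 (2011).
\bibitem{lp} G. T. Bodwin, H. S. Chung, U-R. Kim and J. Lee, Phys. Rev. Lett.
{\bf 113}, 022001 (2014).
\bibitem{bl} E. Braaten and J. Lee, Nucl. Phys. B {\bf 586}, 427 (2000).
\bibitem{mqz} Y.-Q. Ma, J.-W. Qiu and H. Zhang, Phys. Rev. D {\bf 89}, 094029
(2014).
\bibitem{fjs} F. Feng, Y. Jia and W.-L. Sang, arXiv:2606.23594.
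\bibitem{zmmc} P. Zhang, C. Meng, Y.-Q. Ma and K.-T. Chao, JHEP {\bf 08}, 111
(2021). Equation and table numbers refer to arXiv:2011.04905.
\bibitem{cjmm} A.-P. Chen, X.-B. Jin, Y.-Q. Ma and C. Meng, JHEP {\bf 06}, 046
(2021).
\bibitem{ckl1} H. S. Chung, U-R. Kim and J. Lee, Phys. Rev. Lett. {\bf 134},
071902 (2025), arXiv:2408.04255.
\bibitem{ckl2} H. S. Chung, U-R. Kim and J. Lee, Phys. Rev. D {\bf 113}, 074029
(2026), arXiv:2602.12611.
\bibitem{cgm} A.-P. Chen, J. Guo and Y.-Q. Ma, arXiv:2609.24674.
\bibitem{chung26} H. S. Chung, arXiv:2609.39029.
\bibitem{nqs} G. C. Nayak, J.-W. Qiu and G. Sterman, Phys. Rev. D {\bf 72},
114012 (2005).
\bibitem{bs} M. Beneke and V. A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{phenix} S. S. Adler {\it et al.} (PHENIX Collaboration), Phys. Rev. C
{\bf 76}, 034904 (2007).
\bibitem{neu} M. Neubert, arXiv:0706.2136.
\bibitem{bc} E. Braaten and Y.-Q. Chen, Phys. Rev. D {\bf 55}, 2693 (1997);
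A. Petrelli, M. Cacciari, M. Greco, F. Maltoni and M. L. Mangano, Nucl. Phys. B
{\bf 514}, 245 (1998).
\bibitem{km} G. P. Korchemsky and G. Marchesini, Nucl. Phys. B {\bf 406}, 225
(1993).
\bibitem{pnr} N. Brambilla, A. Pineda, J. Soto and A. Vairo, Nucl. Phys. B
{\bf 566}, 275 (2000).
\bibitem{coul} A. V. Manohar and P. Ruiz-Femen\'{\i}a, Phys. Rev. D {\bf 69},
053003 (2004); M. Beneke and L. Vernazza, Nucl. Phys. B {\bf 811}, 155 (2009).
\bibitem{brw} M. Beneke, I. Z. Rothstein and M. B. Wise, Phys. Lett. B
{\bf 408}, 373 (1997).
\bibitem{chung23} H. S. Chung, JHEP {\bf 07}, 007 (2023).
\bibitem{cmm} A.-P. Chen, Y.-Q. Ma and C. Meng, Phys. Rev. D {\bf 108}, 014003
(2023).
\end{thebibliography}

\end{document}
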